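\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\as}{\alpha_s}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ls}{\mathrm{Ls}}
\newcommand{\cC}{\mathcal{C}}

\title{The Shape of the Central Rapidity Gap in\\ Vector-Boson-Fusion Processes at NNLL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive an all-order factorisation formula for the rapidity distribution of
the third jet deep inside the rapidity gap of vector-boson fusion (VBF). In the
VBF approximation its rapidity dependence is fixed by a hard function, the
jet-veto anomaly exponent and one universal collinear function. We evaluate
this dependence at next-to-next-to-leading logarithmic (NNLL) accuracy and with
full colour in two limits. For a low jet threshold the distribution is a sum of
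three explicit shapes, and non-global logarithms enter only their
normalisations, up to terms of order $\as R^2$. For the fusion of transverse
bosons into a heavy system there is a single shape, governed by the space-like
quark form factor. The formulae explain the central depletion and the
veto-scale sensitivity seen in matched parton showers.
\end{abstract}

\section{Introduction}
Vector-boson fusion and vector-boson scattering, both called VBF below, are
recognised at the LHC by two widely separated tagging jets with little activity
between them. This gap arises because no colour is exchanged between the two
quark lines, and it is the basis of the central jet veto~\cite{Rainwater}. Its
standard measure is the rapidity of the third-hardest jet relative to the
midpoint of the tagging jets, $y_3^*$. We work in the VBF approximation, in
which the two lines couple to independent copies of QCD~\cite{Han}.

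At fixed order the $y_3^*$ distribution is known at next-to-leading order (NLO)
for Higgs production~\cite{Figy,Cacciari}. Rauch and Pl\"atzer~\cite{RP}
studied it in $W^+W^-jj$ production with two parton showers and two matching
schemes. They found that the showers lower the central rate, and that without
matching this rate depends strongly on the hard veto scale $\mu_Q$. Broader
comparisons followed~\cite{Jager}. The PanScales showers for VBF~\cite{PanScales}
reach next-to-leading logarithmic (NLL) accuracy at leading colour. For the
integrated gap fraction, the leading non-global logarithms have been resummed
with three colours~\cite{Hatta}, and at leading colour together with
super-leading logarithms~\cite{BecherVBF}. To our knowledge, no all-order
result for the third jet goes beyond single-logarithmic accuracy.

Here we obtain the next logarithmic order for its rapidity dependence. After a
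boost along the beam, a central third jet is an energetic jet collinear to the
opposite beam. It can therefore be treated with the factorisation developed for
jet vetoes in colour-singlet production~\cite{BN,BMSZ,BNR}, from which we take
the mode analysis, the exponentiation argument and the two-loop exponent. The
closest earlier applications are to processes with hard jets~\cite{Liu} and to
vetoes with a rapidity cut~\cite{Michel}. What is new here is the factorisation
of the $y_3^*$ distribution, its collinear function, and the resulting NNLL
shapes, Eqs.~\eqref{eq:A} and~\eqref{eq:B}.

\section{Calculational Setup}
We consider the production of a colourless system $X$, of mass $M$ and rapidity
$y_X$, with at least three jets. Jets are defined by the anti-$k_T$
algorithm~\cite{antikt} with radius $R$ and four-momentum recombination. The two
hardest are the tagging jets. They have rapidities $y_1>y_2$ and comparable
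transverse momenta, and $p_T$ denotes that of jet~1. The third-hardest jet has
transverse momentum $k_T$ and rapidity $y=y_3^*+(y_1+y_2)/2$, and we integrate
over its azimuth. Light-cone components are $k^\pm=k^0\pm k^3$. The set $\Phi$
consists of the tagging-jet momenta, $p_X^\pm$ and the internal variables of
$X$. The transverse momentum of $X$ balances the event.

Each parton belongs to one of the two lines. We compute the part $\sigma_1$ in
which the third jet belongs to line~1, whose proton moves along $+z$. The other
part follows by reflection. We define
\begin{equation}
\omega_3=k_Te^{-y},\qquad r=\frac{k_T}{p_T}\,e^{y_1-y},\qquad Q^2=p_X^+\omega_3 ,
\end{equation}
and study two wide-gap limits, each with one hard scale $\mu_h$:
\begin{align*}
\text{(A)}\quad & k_T/p_T\sim e^{y-y_1}\sim e^{y_2-y}\ll1,\quad M\sim p_T,\quad |y-y_X|\lesssim1,
&\mu_h&=p_T,\\
\text{(B)}\quad & k_T\sim p_T\sim M_W\ll Q\ll M,\quad\text{tagging-jet energies}\sim M,
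&\mu_h&=Q .
\end{align*}
Limit (A), where $r\sim1$, is the closer one to LHC selections and applies to
any VBF process. In limit (B) we take $X$ to be produced by the fusion of two
bosons, with transverse polarisations contributing at leading power in $M_W/M$.
This is the whole leading term for Higgs pairs. For $W^+W^-$ it leaves out
configurations in which a quark takes part in the scattering at the scale $M$.

We keep the leading power in $\lambda=k_T/\mu_h$ and count
$\as\ln(1/\lambda)\sim1$. NLL accuracy then fixes factors of order one, and NNLL
accuracy fixes relative corrections of order $\as$.

To factorise $\sigma_1$, boost along the beam to the frame with $y_1=0$ in (A),
or with $p_X^+=\omega_3$ in (B). In both cases the third jet has
\begin{equation}
(k^+,k^-,k_T)\sim\mu_h\,(\lambda^2,1,\lambda).
\end{equation}
It is collinear to $-z$. Proton~2 carries none of the colour of line~1, so for
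this line $-z$ is an ordinary final-state direction. Requiring the jet to be the
third hardest vetoes all further jets above $k_T$. The momentum regions are thus
those of a jet veto: hard, collinear to $+z$, collinear to $-z$, and soft, the
last three with transverse momenta of order $k_T$. Real hard partons occur only
in (A), inside the tagging jets. In (B) tagging jet~1 belongs to the $+z$ sector.

We use three standard properties of these regions.
\begin{enumerate}
\item At leading power each collinear sector attaches to the hard process through
a single parton, and soft gluons see the sector as one Wilson line.
\item The sectors are widely separated in rapidity, and the jet algorithm acts in
each separately. This is the usual premise of jet-veto resummation. Possible
mixing terms were raised in Ref.~\cite{TWZ}. Ref.~\cite{BNR} argues that they
are absent to all orders and verifies it at two loops, the order needed at NNLL.
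\item A line contains only one incoming hadron. As in semi-inclusive
deep-inelastic scattering, Glauber exchange is then absorbed in the Wilson
lines~\cite{CollinsMetz}.
\end{enumerate}
The hard amplitude does not resolve transverse momenta of order $k_T$, and $X$
absorbs their sum. There is consequently no transverse convolution. The $-z$
sector is linked to the rest only by the flavour $c$ of its parent parton and by
its total minus momentum $\omega$, so that
\begin{equation}
\frac{\dd\sigma_1}{\dd\Phi\,\dd k_T^2\,\dd y}
=\sum_a\int\frac{\dd\omega}{\omega}\;\cC_c(\omega;k_T,y)\;
H_a(\omega,\Phi)\otimes W_a(\Phi,k_T).
\label{eq:fact}
\end{equation}
Here $a$ labels the partonic channel, and $H_a$ is the squared hard amplitude
with $c$ exactly along $-z$ and infrared poles removed in the
$\overline{\rm MS}$ scheme. The factor $W_a$ collects the beam and soft
functions of both lines. In (A), $\otimes$ sums over the number, colours and
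directions of the hard partons in the tagging jets~\cite{BNRS}, which is how
non-global logarithms arise. In (B) it is a product, and $W_a$ includes all of
line~2. In either case $W_a$ is independent of $\omega$ and $y$, because the
momentum fractions of the beams are fixed by $\Phi$ and the Wilson line of $c$
points along $-z$ for every $y$.

The function $\cC_c$ is the squared collinear splitting amplitude of $c$, summed
over final states with the weight
$\delta(k_T^2-k_{T,\rm lead}^2)\,\delta(y-y_{\rm lead})$ for their hardest jet.
The total transverse momentum is integrated with the measure $\dd^2k_\perp/\pi$.
Azimuthal symmetry removes spin correlations. Let $\nu$ be the rapidity cutoff on
the minus momenta in this sector. By boost invariance, $\cC_c$ depends on
$\omega$, $y$ and $\nu$ only through
\begin{equation}
z=\omega_3/\omega\le1\qquad\text{and}\qquad\nu/\omega ,
\end{equation}
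and at lowest order $\cC_c=\delta(1-z)$.

Since $\cC_c$ is process independent, we may determine its scale dependence in
a process with two coloured legs. There it multiplies one beam function $B$ and
one soft function $S$, and independence of $\nu$ gives
\begin{equation}
\frac{\partial\ln\cC_c}{\partial\ln\nu}=-\frac{\partial\ln(BS)}{\partial\ln\nu}.
\end{equation}
The right-hand side involves neither $z$ nor $\omega$. The left-hand side can
depend on $\nu$ only through $\nu/\omega$, so it is a function $F_c(k_T,\mu)$ of
the remaining scales. Likewise $\partial\ln\cC_c/\partial\ln\mu$ cancels against
factors that do not involve $z$. Therefore
\begin{equation}
\cC_c=\bar\cC_c(k_T,\mu)\,\Big(\frac\nu\omega\Big)^{F_c(k_T,\mu)}\rho_c(z),
\qquad\int_0^1\dd z\,\rho_c(z)=1,
\label{eq:C}
\end{equation}
where $\rho_c=\delta(1-z)+O(\as(k_T))$ is independent of $\mu$ and $\nu$ and
contains no logarithm of $\lambda$.

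The boost-invariant product $BS\,\cC_c$ then scales as
$(p^+\omega/k_T^2)^{-F_c}$, with $p^+$ the incoming momentum. This identifies
$F_c$ as the collinear-anomaly exponent of the jet veto. Through $O(\as^2)$ the
soft matrix elements do not depend on whether a Wilson line is incoming or
outgoing~\cite{KLL}. We can thus use the hadron-collider
result~\cite{BMSZ,BNR,BFNR},
\begin{equation}
F_c(k_T,\mu)=2\int_{k_T}^{\mu}\frac{\dd\mu'}{\mu'}\,\Gamma_c(\as(\mu'))
+\Big(\frac{\as(k_T)}{4\pi}\Big)^2d_{2,c}^{\rm veto}(R)+O(\as^3).
\label{eq:F}
\end{equation}
Here $\Gamma_q=C_F\as/\pi+\dots$ and $\Gamma_g=C_A\as/\pi+\dots$ are the cusp
anomalous dimensions. The coefficient $d_2^{\rm veto}$ is given in this
normalisation in Ref.~\cite{BNR} for gluons and in Ref.~\cite{BFNR} for quarks.
Absorbing $\bar\cC_c\,\nu^{F_c}$ into $W_a$, we arrive at
\begin{equation}
\frac{\dd\sigma_1}{\dd\Phi\,\dd k_T^2\,\dd y}
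=\sum_a\int_0^1\frac{\dd z}{z}\,\rho_c(z)\,
\Big(\frac{\omega_3}{z}\Big)^{-F_c(k_T,\mu)}
H_a\Big(\frac{\omega_3}{z},\Phi,\mu\Big)\otimes W_a(\Phi,k_T,\mu).
\label{eq:master}
\end{equation}
The rapidity of the third jet appears only through $\omega_3$. No expansion in
the number of colours $N$ has been made.

\section{Results}
We begin with limit (A). Let $b$ be the incoming parton and $t$ the tagging
parton. With all momenta taken as outgoing, the invariants are
\begin{equation}
s_{bt}=q^2=-p_T^2,\qquad s_{tc}=-s_{bc}=r\,p_T^2 ,
\label{eq:inv}
\end{equation}
where $q$ is the momentum transfer. The rest of the process is strongly boosted
towards $-z$ and couples only to the plus component of the quark current. We can
therefore use the amplitudes for $0\to q\bar qg\,\bar\ell\ell$~\cite{GG,BDK} with
both leptons very energetic along $-z$, so that their spinors are proportional
to those of $c$.

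Let $j$ be the quark leg whose helicity is opposite to that of the gluon. The
squared tree amplitude is proportional to $(p_j^+)^2/|s_{gq}s_{g\bar q}|$. It
vanishes for $j=c$. For $j=b$ or $j=t$ its ratio to the Born term is
$8\pi\as C\,p_T^2/|s_{gq}s_{g\bar q}|$, with $C=C_F$ for an incoming quark and
$C=T_R$ for an incoming gluon. Multiplying by the phase space
$\dd y\,\dd k_T^2/(16\pi^2)$ gives three terms $K_a^{(0)}r^{-n_a}$, where
$K_a^{(0)}=\frac{\as k_a}{\pi p_T^2}\,\dd\sigma_{\rm Born}/\dd\Phi$ and
\begin{equation}
\begin{array}{c|ccc|cc}
a&b&t&c&n_a&k_a\\ \hline
1&q&q&g&2&C_F\\
2&q&g&q&1&C_F/2\\
3&g&q&\bar q&1&T_R/2
\end{array}
\label{eq:tree}
\end{equation}
Charge conjugates are implied. For $a=3$ the gluon density replaces each quark
density of line~1 in the Born term. These ratios also hold when further bosons
are radiated from the quark line, as in $W^+W^-jj$. The propagators between
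electroweak vertices are then off shell by $p_T^2/\lambda$, so that at tree level
the vertices act as one.

At one loop we set $\mu=p_T$ and write the ratio of the subtracted amplitude to
the tree as $\frac{\as}{4\pi}(Nv_l-v_s/N)$. We take the leading- and
subleading-colour five-point amplitudes from the appendix of Ref.~\cite{BDK},
which are expressed through
\begin{gather}
L_0(w)=\frac{\ln w}{1-w},\qquad L_1(w)=\frac{L_0(w)+1}{1-w},\nonumber\\
\Ls(w,w')={\rm Li}_2(1-w)+{\rm Li}_2(1-w')+\ln w\ln w'-\frac{\pi^2}{6}.
\end{gather}
We eliminate one lepton spinor by momentum conservation, set the other
proportional to that of $c$, and insert Eq.~\eqref{eq:inv}. Terms independent of
$r$ affect only the normalisation and are dropped. For a central gluon, with
$w=s_{cj}/q^2$, this leaves
\begin{align}
v_l^g&=-\tfrac12\ln^2w-\tfrac12\ln^2(-w)+\tfrac32\ln w-\Ls(w,-w)-L_0(w)-\tfrac12L_1(w),\nonumber\\
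v_s^g&=-\Ls(1,-w)-wL_0(w)+\tfrac12L_1(1/w).
\end{align}
For a central quark, with $w=s_{q\bar q}/q^2$, it leaves
\begin{align}
v_l^q&=-\tfrac12\ln^2(-w)-\Ls(1,-w),\nonumber\\
v_s^q&=-\tfrac12\ln^2w-\Ls(w,-w)-\Ls(1,w)+L_1(1/w)/w .
\end{align}
The two gluon helicities in channel~1 have equal weight and correspond to
$w=\pm r$. With $v^c={\rm Re}\,(Nv_l^c-v_s^c/N)$, the relative corrections to
$H_a$ are $\frac{\as}{2\pi}h_a$, where
\begin{equation}
h_1(r)=\tfrac12\big[v^g(r)+v^g(-r)\big],\qquad h_2(r)=v^q(r),\qquad h_3(r)=v^q(-r).
\label{eq:h}
\end{equation}
These functions are regular at $r=1$. For $r\to0$, $h_1\to-2N\ln^2r+{\rm const}$,
in agreement with the one-loop soft current~\cite{CG}. For $r\to\infty$ all
logarithms cancel in $h_2$ and $h_3$. This is required by quark
Reggeisation~\cite{FS}, since the one-loop trajectory has no finite part at
$\mu=p_T$. Eq.~\eqref{eq:h} refers to a single boson attached to the open quark
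line. If further attachments or closed quark loops are kept, $h_a$ is to be read
off from the corresponding one-loop amplitude.

We now insert these results into Eq.~\eqref{eq:master} at $\mu=p_T$, where $H_a$
has no large logarithms. There are three corrections of relative order $\as$.
The first is $h_a$. The second is the one-loop term of $\rho_c$. It is convolved
with a pure power of $\omega_3/z$ and hence gives a factor independent of $y$.
The third is a second hard parton inside a tagging jet. By collinear
factorisation its matrix element is the tree term times a splitting function,
up to $O(R^2)$ after azimuthal integration. To this accuracy it also gives a
factor independent of $y$, whatever non-global evolution follows it in $W_a$.
Therefore
\begin{equation}
\boxed{\;
\frac{\dd\sigma_1}{\dd\Phi\,\dd k_T^2\,\dd y}
=\sum_{a=1}^3K_a(\Phi,k_T)\;r^{-n_a-F_c(k_T,p_T)}
\Big[1+\frac{\as(p_T)}{2\pi}\,h_a(r)+O(\as^2,\as R^2)\Big].\;}
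\label{eq:A}
\end{equation}
With the two-loop cusp anomalous dimension in Eq.~\eqref{eq:F}, this is the NNLL
rapidity dependence of each channel. At NLL the bracket equals one and the shapes
are exact in $R$. For a beam-symmetric sample with equal tagging-jet transverse
momenta, the two lines then add up to
\begin{equation}
\frac{\dd\sigma}{\dd y_3^*}\propto A_g\cosh\big[(2+F_g)\,y_3^*\big]
+A_q\cosh\big[(1+F_q)\,y_3^*\big],\qquad
F_{q,g}=\frac{4C_{F,A}}{\beta_0}\ln\frac{\as(k_T)}{\as(p_T)},
\label{eq:cosh}
\end{equation}
with $\beta_0=11-2n_f/3$ and coefficients $A_{g,q}$ independent of $y_3^*$.

The normalisations $K_a$ contain the remaining veto logarithms. At NLL and for
narrow jets they have the standard form~\cite{Liu}: $K_a^{(0)}$ is multiplied by
\begin{equation}
\mathcal N_t\,\frac{f_b(\xi,k_T)}{f_b(\xi,p_T)}
\exp\Big\{-2\int_{k_T}^{p_T}\frac{\dd\mu}{\mu}\Big[(\Gamma_b+\Gamma_c)\ln\frac{p_T}{\mu}
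+\Gamma_t\ln\frac1R-\frac{\as}{\pi}(\delta_b+\delta_c)\Big]\Big\}
\end{equation}
and by the same factor for line~2 without the terms of $c$. Here $f_b$ is the
parton density at momentum fraction $\xi$, $\delta_q=3C_F/4$,
$\delta_g=\beta_0/4$, and $\mathcal N_t$ is the non-global factor~\cite{DS} of
the tagging jet. We do not compute the $K_a$ beyond this accuracy.

We turn to limit (B). The exchanged boson now has virtuality $p_X^+\omega$, much
larger than its squared transverse momentum. The hard process of line~1 is
deep-inelastic scattering in which the struck quark recoils along $-z$, and the
tagging jet is initial-state radiation. There is only one channel. For a
transverse boson of mass $M_V$ and coupling $g$ the squared Born current is
$2g^2Q^2$, which gives the emission density
\begin{equation}
\frac{g^2}{8\pi^2}\frac{Q^2}{(Q^2+M_V^2)^2}\,\dd y\,\dd k_T^2
\simeq\frac{g^2}{8\pi^2Q^2}\,\dd y\,\dd k_T^2 .
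\end{equation}
The longitudinal current is smaller by $k_T/Q$. Since $Q\ll M$, the fusion
amplitude is on shell at leading power and independent of $Q$~\cite{EWA}. Thus
$H\propto|C_V(Q^2,\mu)|^2/Q^2$, where $C_V$ is the subtracted space-like
non-singlet form factor. It satisfies~\cite{BNP}
\begin{equation}
\frac{\dd\ln C_V}{\dd\ln\mu}=\Gamma_q\ln\frac{Q^2}{\mu^2}+\gamma_V,\qquad
C_V(Q^2,Q)=1+\frac{\as C_F}{4\pi}\Big(\frac{\pi^2}{6}-8\Big)+\dots,
\end{equation}
with $\gamma_V=-3C_F\as/(2\pi)+\dots$. At $\mu=k_T$, Eq.~\eqref{eq:master} becomes
\begin{equation}
\frac{\dd\sigma_1}{\dd\Phi\,\dd k_T^2\,\dd y}=\frac{K}{Q^2}\int_0^1\dd z\,\rho_q(z)\,U(Q^2/z),\qquad
U(Q^2)=|C_V(Q^2,k_T)|^2\,e^{-LF_q(k_T,k_T)},
\end{equation}
where $L=\ln(Q^2/k_T^2)$ and $K=K(\Phi,k_T)$. The evolution equation gives
$U(Q^2/z)=U(Q^2)\,z^\eta\,[1+O(\as)]$ with
$\eta=2\int_{k_T}^Q\Gamma_q\,\dd\mu/\mu$, and the correction vanishes at $z=1$.
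By the normalisation in Eq.~\eqref{eq:C} we therefore need only
\begin{equation}
\int_0^1\dd z\,\rho_q(z)\,(z^\eta-1)=\frac{\as(k_T)}{2\pi}\,\chi(\eta)+O(\as^2).
\end{equation}
Virtual terms and all divergences lie at $z=1$ and drop out, so $\chi$ is a
tree-level integral in four dimensions.

Let the quark split into partons with fractions $\zeta$ and $\bar\zeta=1-\zeta$
of $\omega$. Write their transverse momenta as complex numbers $k$ and $k'$. The
splitting weight is
\begin{equation}
\frac{\as}{2\pi}\,P(\zeta)\,\dd\zeta\,
\frac{\dd^2k\,\dd^2k'}{\pi^2\,|\bar\zeta k-\zeta k'|^2},\qquad
P(\zeta)=C_F\,\frac{1+\zeta^2}{1-\zeta}.
\end{equation}
With $u=\Delta y+i\Delta\phi$ the separation of the two partons, we have
$k'=(\bar\zeta/\zeta)\,k\,e^{-u}$.

If $|u|>R$ they form two jets. Suppose that the first is the harder one, which
means ${\rm Re}\,u>\ln(\bar\zeta/\zeta)$. Then $z=\zeta$, and
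$\dd^2k'/|\bar\zeta k-\zeta k'|^2=\dd^2u/(z^2|e^u-1|^2)$. The rapidity delta
function supplies a factor $z$. The opposite ordering replaces $P(z)$ by
$P(1-z)$.

If $|u|<R$ they form one jet with $k_T=|k+k'|$. The relative transverse momentum
is $\bar\zeta k-\zeta k'=\zeta\bar\zeta\,(k+k')f(u)$, where
$f(u)=(e^u-1)/(\zeta e^u+\bar\zeta)$. The squared jet mass is
$\zeta\bar\zeta|f|^2k_T^2$, so $z$ takes the value
$z_J=(1+\zeta\bar\zeta|f|^2)^{-1/2}$.

Adding both cases gives
\begin{align}
\chi(\eta)&=\int_0^1\frac{\dd z}{z}\,\big[P(z)+P(1-z)\big]\,I(z)\,(z^\eta-1)
+\int_0^1\dd\zeta\,P(\zeta)\!\int_{|u|<R}\!\frac{\dd^2u}{\pi}
\Big|\frac{f'}{f}\Big|^2z_J\,(z_J^\eta-1),\nonumber\\
I(z)&=\int_{|{\rm Im}\,u|<\pi}\frac{\dd^2u}{\pi}\,
\frac{\theta(|u|-R)\;\theta\big({\rm Re}\,u-\ln\frac{1-z}{z}\big)}{|e^u-1|^2}.
\label{eq:chi}
\end{align}
Both terms converge, because $I\sim z^2$ for $z\to0$, $I$ grows logarithmically
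for $z\to1$, and $z_J-1=O(\zeta\bar\zeta|u|^2)$. For narrow jets the second term
is $O(R^2)$, and the substitution $v=e^{-u}$ turns $I$ into an integral of
$1/(\pi|1-v|^2)$ over a disc, with the result
\begin{equation}
I(z)=\ln\frac{(1-z)^2}{1-2z}\quad\big(z<\tfrac12\big),\qquad
I(z)=\ln\frac{2z-1}{(1-z)^2R^2}\quad\big(z>\tfrac12\big).
\end{equation}
With $\chi$ from Eq.~\eqref{eq:chi}, the NNLL distribution is exact in $R$ and
reads
\begin{equation}
\boxed{\;
\begin{aligned}
\frac{\dd\sigma_1}{\dd\Phi\,\dd k_T^2\,\dd y}
=\frac{K}{Q^2}&\exp\Big\{-2\int_{k_T}^{Q}\frac{\dd\mu}{\mu}
\Big[\Gamma_q\ln\frac{Q^2}{\mu^2}+\gamma_V\Big]
-\Big(\frac{\as(k_T)}{4\pi}\Big)^2d_{2,q}^{\rm veto}(R)\,L\Big\}\\
&\times\Big[1+\frac{\as(Q)C_F}{2\pi}\Big(\frac{\pi^2}{6}-8\Big)
+\frac{\as(k_T)}{2\pi}\,\chi(\eta)+O(\as^2)\Big].
\end{aligned}\;}
\label{eq:B}
\end{equation}
Here $Q^2=Mk_Te^{y_X-y}$, and $\Gamma_q$ and $\gamma_V$ are needed at three and
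two loops, respectively~\cite{BNP}. All transverse scales in $K$ are of the same
order, so it contains no large logarithms. An NLO three-jet calculation at one
value of $y$ therefore fixes it to the same accuracy.

The first-order logarithms can be checked directly. In $4-2\epsilon$ dimensions,
at $\mu=k_T$ and in units of $\as C_F/(2\pi)$, the $L$-dependent part of the
virtual correction is $2L/\epsilon-L^2+3L$. Unvetoed soft gluons fill a rapidity
interval of length $L+O(1)$ and contribute
$2L\int_0^1\dd x\,x^{-1-\epsilon}=-2L/\epsilon$. The poles cancel, and the
remainder $-L^2+3L$ agrees with the expansion of Eq.~\eqref{eq:B}.

These formulae account qualitatively for the observations of Ref.~\cite{RP}.
First, $F_q$ and $F_g$ are positive, so multiple emission makes every channel
fall more steeply into the gap than at tree level. For $k_T=30$~GeV and
$p_T=100$~GeV, with $\as=0.142$ and $0.116$, Eq.~\eqref{eq:cosh} gives
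$F_g\approx0.32$ and $F_q\approx0.14$. Second, by Eq.~\eqref{eq:inv} a central jet
with $r\sim1$ has invariants of order $p_T^2$, although $k_T\ll p_T$. For a shower
it is a hard emission near $\mu_Q$, which explains the sensitivity to that scale.
Nor is it described by soft gluons alone. By Eq.~\eqref{eq:tree}, channel~2
overtakes channel~1 at tree level for $r>2$. In our example this means
$y_1-y>1.9$, about half the minimal gap width used in Ref.~\cite{RP}.

Eq.~\eqref{eq:B} also shows a limit of scale variation. A unitary shower that
emits only below $\mu_Q\sim p_T$ lacks the part of the exponent with
$\mu>\mu_Q$. At fixed coupling this part is
$-\frac{\as C_F}{2\pi}(L_Q^2-3L_Q)$, with $L_Q=\ln(Q^2/\mu_Q^2)$. It grows
quadratically with the distance from the tagging jet, whereas its change under
$\mu_Q\to2^{\pm1}\mu_Q$ grows only linearly. The variation band therefore cannot
cover it in a sufficiently wide gap. For $L_Q<3$ and $\as=0.12$ the term stays
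below $0.06$, so this matters only at very high masses.

In summary, the rapidity dependence of the central third jet factorises to all
orders in the VBF approximation, and we have given it at NNLL with full colour.
In limit (A) this holds channel by channel, up to $O(\as R^2)$, with the relative
weights of the channels known at NLL. In limit (B) it holds for the whole fusion
contribution. Colour exchange between the lines, including the super-leading
logarithms of Ref.~\cite{BecherVBF}, is not included, and neither are
non-perturbative effects. At LHC thresholds $\lambda$ is only moderately small,
so a comparison with data will require matching to fixed order.

\end{document}
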